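\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\av}{av}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Morse index of the electroweak sphaleron]{\bf Morse index of the electroweak sphaleron in the $SU(2)$ Yang--Mills--Higgs equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sphaleron is a static solution of the $SU(2)$ Yang--Mills--Higgs equations with a Higgs doublet. The theory of thermal baryon number violation assumes that it has exactly one unstable direction, on the basis of numerical computations. We prove that its Morse index is one, and that all its zero modes come from symmetries, if the ratio $\mu$ of the Higgs mass to the $W$ mass lies in $(0,2]$. This range contains the measured value $\mu\approx1.56$. For every $\mu>0$, we show that all instabilities are confined to one spherically symmetric sector, and that the sphaleron is the unique global minimizer of the energy, up to symmetries, among fields that are odd under $x\mapsto-x$. The Morse index tends to infinity as $\mu\to\infty$.
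\end{abstract}

\maketitle

\section{Introduction}

Topologically distinct vacua of the electroweak theory are separated by an energy barrier. Manton \cite{Manton} and Klinkhamer and Manton \cite{KM} proposed that the top of this barrier is a spherically symmetric solution found earlier in \cite{DHN}, now called the \textit{sphaleron}. Its existence and instability were proved by Burzlaff \cite{Burz}. Thermal transitions over the sphaleron change the baryon number, and their rate is a basic input in cosmology (see \cite{AM} and the recent account \cite{Wu}).

The semiclassical formula for this rate presupposes that the second variation of the energy has one negative direction and, apart from gauge transformations, six zero modes. To our knowledge, the evidence for this has been numerical only \cite{AKY,BJ,CLMW,Yaffe}. There are three difficulties: the solution is not explicit, the perturbations have thirteen coupled components, and the statement is false for a heavy Higgs boson. The purpose of this paper is to prove the statement in a range of Higgs masses that includes the physical one.

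Our starting point is the method of Contreras, Pelinovsky and Slastikov \cite{CPS} for domain walls in two-component condensates, which builds on \cite{INSZ,LM}. They factor a background profile out of the energy, divide the perturbation by a positive solution of a linear equation, and obtain a sum of squares. They also characterize the domain wall as a global minimizer in a class with a reflection symmetry. We carry out both steps for the sphaleron. The closest rigorous result in gauge theory is the stability theorem of Gustafson and Sigal \cite{GS} for abelian vortices, from which we borrow the use of translations as positive solutions.

As in \cite{Burz,Yaffe}, the weak mixing angle is zero throughout. We do not treat a nonzero mixing angle.

Section 1.1 introduces the energy and the sphaleron, and Section 1.2 introduces the second variation and the symmetry modes. The results are stated in Section 1.3 and compared with numerical work in Section 1.4. Section 1.5 is a guide to the proofs.

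\subsection{The energy and the sphaleron}

We identify $\R^3$ with the imaginary quaternions and $SU(2)$ with the unit quaternions. A configuration consists of a one-form $A=A_j\,dx^j$ with $A_j:\R^3\to\R^3$ and a Higgs field $\Phi:\R^3\to\mathbb H$. With
\[
D_j\Phi=\partial_j\Phi+\tfrac12A_j\Phi,\qquad F_{jk}=\partial_jA_k-\partial_kA_j+A_j\times A_k,
\]
the energy, in units in which the $W$ mass is one, is
\begin{equation}\label{E}
E(A,\Phi)=\int_{\R^3}\Big[\frac12\sum_{j<k}|F_{jk}|^2+2|D\Phi|^2+\frac{\mu^2}2(1-|\Phi|^2)^2\Big]dx .
\end{equation}
Here $\mu=m_H/m_W>0$. The energy is invariant under translations and under the gauge transformations $(A,\Phi)\mapsto(qAq^{-1}-2\,dq\,q^{-1},q\Phi)$ with $q:\R^3\to SU(2)$. It is also invariant under the \textit{custodial rotations} $\Phi\mapsto\Phi q$ with constant $q\in SU(2)$.

Let $r=|x|$ and $n=x/r$. For the fields
\begin{equation}\label{ansatz}
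A=(K(r)-1)\,n\times dn,\qquad \Phi=h(r)\,n,
\end{equation}
we have $E=4\pi I(K,h)$, where
\[
I(K,h)=\int_0^\infty\Big[K'^2+\frac{(1-K^2)^2}{2r^2}+2r^2h'^2+(1+K)^2h^2+\frac{\mu^2}2r^2(1-h^2)^2\Big]dr .
\]
We always write $f:=1+K$ and $g:=1-K$. The Euler--Lagrange equations for $I$ are
\begin{equation}\label{ODE}
K''=h^2f-\frac{Kfg}{r^2},\qquad (r^2h')'=\frac12f^2h-\frac{\mu^2}2r^2(1-h^2)h,
\end{equation}
and they are equivalent to the field equations for \eqref{ansatz}. Let $\mathcal P$ be the set of locally absolutely continuous pairs $(K,h)$ on $(0,\infty)$ with $|K|\le1$, $h\ge0$ and $K(0^+)=1$. The \textit{sphaleron} is the configuration \eqref{ansatz} given by a minimizer of $I$ in $\mathcal P$.

\subsection{Second variation and symmetry modes}

For $\psi=(\alpha,\varphi)\in H^1(\R^3)$, let
\[
\HH(\psi):=\frac{d^2}{d\delta^2}E(A+\delta\alpha,\Phi+\delta\varphi)\Big|_{\delta=0},
\]
where $(A,\Phi)$ is the sphaleron. This is a bounded quadratic form on $H^1$. The \textit{Morse index} is the largest dimension of a subspace on which $\HH$ is negative definite. By the invariances of $E$, the kernel of $\HH$ contains the following modes.
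\begin{enumerate}
\item[(M1)] The \textit{gauge modes} $(D\Xi,-\frac12\Xi\Phi)$, where $\Xi\in H^2(\R^3;\R^3)$ and $D\Xi=d\Xi+A\times\Xi$.
\item[(M2)] The \textit{translations} $(c_jF_{jk}\,dx^k,\;c_jD_j\Phi)$, where $c\in\R^3$.
\item[(M3)] The \textit{rotations} $(2D(\Phi c\bar\Phi),\;(1-|\Phi|^2)\Phi c)$, where $c\in\R^3$.
\end{enumerate}
The mode (M3) is the custodial rotation $(0,\Phi c)$, corrected by a gauge transformation so that it decays.

We single out the space of spherically symmetric perturbations
\[
\X:=\big\{(\alpha,\varphi)\in H^1:\ \alpha=a(r)\,n\,dr-s(r)\,dn,\ \ \varphi=\varphi(r)\in\R\big\},
\]
and we denote by $\X^\perp$ the set of perturbations in $H^1$ that are $L^2$-orthogonal to $\X$.

Finally, let $\mathcal E_s$ be the set of smooth configurations of finite energy such that
\[
A_j(-x)=-A_j(x),\qquad\Phi(-x)=-\Phi(x),\qquad x\in\R^3 .
\]
No continuous symmetry is imposed in $\mathcal E_s$. The relevance of this class to the sphaleron was pointed out in \cite{AJ}.

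\subsection{Main results}

The first theorem is preparatory. It shows that the sphaleron is well defined and gives a lower bound on its Higgs field.

\begin{theorem}\label{th-profile}
For every $\mu>0$, the functional $I$ has exactly one minimizer in $\mathcal P$. The fields \eqref{ansatz} are smooth, $K$ decreases from $1$ to $-1$, $h$ increases from $0$ to $1$, and $K'<0<h'$ on $(0,\infty)$. If $\mu\le2$, then $h(r)\ge\tanh(\mu r/2)$.
\end{theorem}

For the profiles of abelian vortices, uniqueness at all couplings was obtained recently in \cite{Mur} by a different argument. The next two theorems are the principal results.

\begin{theorem}\label{th-nonradial}
For every $\mu>0$, the spaces $\X$ and $\X^\perp$ are orthogonal with respect to $\HH$, and $\HH(\psi)\ge0$ for all $\psi\in\X^\perp$. Equality holds only if $\psi$ is a sum of modes {\rm(M1)--(M3)}.
\end{theorem}

\begin{theorem}\label{th-index}
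If $\mu\in(0,2]$, then the sphaleron has Morse index one. The kernel of $\HH$ is then spanned by the modes {\rm(M1)--(M3)} and has dimension six modulo gauge modes. As $\mu\to\infty$, the Morse index tends to infinity.
\end{theorem}

Perturbations in $\X$ are even functions of $x$, so they are not available in $\mathcal E_s$. The last theorem shows that the sphaleron is minimizing in this class globally, and not only infinitesimally.

\begin{theorem}\label{th-odd}
For every $\mu>0$, the sphaleron is a global minimizer of $E$ in $\mathcal E_s$. Every minimizer in $\mathcal E_s$ is obtained from it by a custodial rotation and a gauge transformation.
\end{theorem}

\subsection{Comparison with numerical results}

According to the computations of Kunz and Brihaye \cite{KB} and Yaffe \cite{Yaffe}, a second negative direction appears in $\X$ at $\mu\approx12$, where solutions that are not odd bifurcate from the sphaleron. Theorem \ref{th-index} confirms that some restriction on $\mu$ is necessary, but our bound $\mu\le2$ does not reach the numerical threshold. For $\mu>2$, Theorem \ref{th-nonradial} reduces the computation of the index to the one-dimensional quadratic form \eqref{H0} below. The measured masses $m_H\approx125$ GeV and $m_W\approx80.4$ GeV give $\mu\approx1.56$.

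\subsection{Organization of the paper}

Section \ref{sec-profile} proves Theorem \ref{th-profile} and collects pointwise bounds on the profile that do not depend on $\mu$ (Lemma \ref{lem-bounds}).

Section \ref{sec-split} factors the Higgs field out of the second variation and separates the angular variables (Lemma \ref{lem-split}).

Section \ref{sec-modes} proves Theorems \ref{th-nonradial} and \ref{th-index}. Lemmas \ref{lem-zero}, \ref{lem-one} and \ref{lem-high} treat the angular momenta $0$, $1$ and $\ell\ge2$ in $\X^\perp$. Lemma \ref{lem-X} shows that $\HH$ is non-negative on a hyperplane of $\X$ if $\mu\le2$.

Section \ref{sec-odd} proves Theorem \ref{th-odd} by means of a sharp inequality for holonomies along great circles (Lemma \ref{lem-holonomy}). It is independent of Sections \ref{sec-split} and \ref{sec-modes}.

\section{Properties of the profile}\label{sec-profile}

Put $G:=g/r^2$ and $H:=h/r$. With $\Delta_5=\partial_r^2+\frac4r\partial_r$, the radial Laplacian on $\R^5$, system \eqref{ODE} becomes
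\begin{equation}\label{coop}
-\Delta_5G=(3-g)G^2+fH^2,\qquad-\Delta_5H=\tfrac12\big[(4-g)G+\mu^2(1-h^2)\big]H .
\end{equation}
For $0\le g<2$ and $H\ge0$, the first right-hand side is strictly increasing in $H$ and the second is nondecreasing in $G$. Thus the system is cooperative.

The following facts are standard (compare \cite{Burz}), and we recall their proof briefly.

\begin{lemma}\label{lem-exist}
The functional $I$ has a minimizer in $\mathcal P$. Every minimizer solves \eqref{ODE}, and $G$, $H$ are positive, smooth and even in $r$. Moreover $f>0$, $h<1$, and $f'/f\to-1$ as $r\to\infty$. The functions $f$, $1-h$ and their derivatives decay exponentially.
\end{lemma}

\begin{proof}
Existence follows by the direct method. Truncating $K$ at $\pm1$ and replacing $h$ by $\min(|h|,1)$ does not increase $I$, and decreases it if $h>1$ somewhere. Hence a minimizer solves \eqref{ODE} and satisfies $h\le1$. Finiteness of $I$ gives $h\to1$ and $f\to0$ at infinity.

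By Hardy's inequality, the fields \eqref{ansatz} belong to $H^1_{\rm loc}(\R^3)$. A point has zero capacity, so they solve the field equations weakly in $\R^3$. Since $\dv A=0$, these equations form a subcritical semilinear elliptic system. Therefore the fields are smooth, and $G$, $H$ are smooth and even. The strong maximum principle gives $G,H,f>0$ and $h<1$.

The coefficient in $f''=(h^2-Kg/r^2)f$ tends to $1$, and so $f'/f\to-1$. The decay of $1-h$ follows by comparison from $[-\Delta+\frac{\mu^2}2h(1+h)](1-h)=f^2h/(2r^2)$. The derivatives are then estimated from \eqref{ODE}.
\end{proof}

\begin{lemma}\label{lem-compare}
Let $(K,h)$ be a minimizer. Let $\tilde G,\tilde H$ be smooth even functions that satisfy \eqref{coop} with $\le$ in place of equality. Assume that $0\le\tilde g<2$, $0\le\tilde h\le1$ and $\liminf_{r\to\infty}r^{-1}\log\tilde f\ge-1$. Then $g\ge\tilde g$ and $h\ge\tilde h$.
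\end{lemma}

\begin{proof}
We use the sliding method. For $\lambda>1$, the functions $G_\lambda=\lambda^2G(\lambda r)$ and $H_\lambda=\lambda^2H(\lambda r)$ solve \eqref{coop} with $1-h^2$ replaced by $\lambda^2-h^2$. Thus they solve the first equation and form a strict supersolution of the second. Consider the inequalities
\begin{equation}\label{slide}
G_\lambda>\tilde G,\qquad H_\lambda>\tilde H .
\end{equation}
For every $\lambda_0>1$, Lemma \ref{lem-exist} gives $R$ such that \eqref{slide} holds for $r\ge R$ and all $\lambda\ge\lambda_0$. For large $\lambda$ it also holds on $[0,R]$. Indeed, near the origin we use $G_\lambda\ge c\min(\lambda^2,r^{-2})$ and $H_\lambda\ge c\min(\lambda^2,\lambda/r)$, and elsewhere we use $g(\lambda r)\to2$ and $\lambda h(\lambda r)\to\infty$.

If \eqref{slide} fails somewhere for some $\lambda>1$, there is therefore a largest such $\lambda$. For this $\lambda$ both inequalities hold in the weak form. Since the system is cooperative, the strong maximum principle in $\R^5$ gives first $H_\lambda>\tilde H$ and then $G_\lambda>\tilde G$, a contradiction. It remains to let $\lambda\to1$.
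\end{proof}

From now on, a dot denotes $r\,d/dr$, and
\[
y:=-rK',\qquad\theta:=rh,\qquad\epsilon:=rh'/h .
\]
In these variables, \eqref{ODE} reads
\begin{equation}\label{dyn}
\dot K=-y,\quad\dot y=y+Kfg-\theta^2f,\quad\dot\theta=(1+\epsilon)\theta,\quad
\dot\epsilon+\epsilon+\epsilon^2=\frac{f^2}2-\frac{\mu^2}2r^2(1-h^2).
\end{equation}
At a point where $\dot y=0$, we have
\begin{equation}\label{yy}
\ddot y=(3K^2-1+\theta^2)y-2(1+\epsilon)\theta^2f .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th-profile}]
Uniqueness follows by applying Lemma \ref{lem-compare} to two minimizers. The lemma also applies to the pair $(K(\tau r),h(\tau r))$ with $0<\tau<1$, so $y\ge0$ and $\epsilon\ge0$. A zero of $y$ would be a minimum, but $\ddot y<0$ there by \eqref{yy}. Similarly, at a zero of $\epsilon$ we would have $\ddot\epsilon=-fy-\mu^2r^2(1-h^2)<0$. Hence $y,\epsilon>0$.

Now let $\kappa=\mu/2\le1$ and $S=\sech(\kappa r)$, and take $\tilde f=2S$, $\tilde h=\tanh(\kappa r)$. Since $(2S-1)(1+S)\le2S^2$, we have
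\[
\tilde K\tilde g=2(2S-1)(1-S)\le4S^2\,\frac{1-S}{1+S}=4S^2\tanh^2(\kappa r/2)\le\kappa^2r^2S^2 .
\]
Together with $\tilde h\le\kappa r$, this gives
\begin{gather*}
\tilde f''=\kappa^2(\tilde h^2-S^2)\tilde f\le\Big(\tilde h^2-\frac{\tilde K\tilde g}{r^2}\Big)\tilde f,\\
(r^2\tilde h')'=2\kappa rS^2-2\kappa^2r^2S^2\tilde h\ge\frac12\tilde f^2\tilde h-\frac{\mu^2}2r^2(1-\tilde h^2)\tilde h .
\end{gather*}
These are the inequalities required in Lemma \ref{lem-compare}, so $h\ge\tilde h$.
\end{proof}

\begin{lemma}\label{lem-bounds}
For every $\mu>0$, the following bounds hold on $(0,\infty)$:
\begin{itemize}
\item[(a)] $0<\epsilon<1$, $\ 0<y<2g$, and $Ky<fg$;
\item[(b)] $y+K\le\frac32$ and $y<2.1$;
\item[(c)] $fg<2y+\theta^2$;
\item[(d)] $\theta^2<g(2+g)$ wherever $f^2>3$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The right-hand sides of \eqref{coop} are positive, so $G',H'<0$. This means $y<2g$ and $\epsilon<1$. For $K>0$, it follows that $Ky<2Kg<fg$.

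(b) Let $d=y-g$, so that $\dot d\le Kfg$ and, by (a), $2d\le y$. Then $r(d_+^2)'\le K_+(1-K^2)y$. Integration from $r=0$ gives $d_+^2\le\int_0^1K(1-K^2)\,dK=\frac14$, which is the first bound.

The function $y$ tends to zero at both ends, so it attains its maximum. If $K>-1/\sqrt3$ at that point, then $y<\frac32+\frac1{\sqrt3}<2.1$. Otherwise \eqref{yy} and (a) give $y\le4f<1.7$.

(c) The function $Z=2y+\theta^2-fg$ behaves like $2G(0)r^2>0$ near the origin. By \eqref{dyn}, $\dot Z+2KZ=2fy+2\epsilon\theta^2>0$, so $Z$ stays positive.

(d) The function $Q=y/f$ satisfies $\dot Q=Q^2+Q+Kg-\theta^2$. At a critical point,
\[
\ddot Q=(2K-1)fQ-2(1+\epsilon)\theta^2<0 .
\]
This is clear if $K\le\frac12$. If $K>\frac12$, it follows from $(2K-1)f\le2$ and $\theta^2>Q$. So every critical point is a strict local maximum. Since $Q\to\infty$ at infinity, there is none, and $\dot Q>0$. If $f^2>3$, then (a) gives
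\[
\theta^2<Q^2+Q+Kg<g\Big[2+g\Big(\frac4{f^2}+\frac1f-1\Big)\Big]<g(2+g).\qedhere
\]
\end{proof}

\section{Splitting of the second variation}\label{sec-split}

We pull all forms back to $(0,\infty)\times S^2$ by $(r,n)\mapsto rn$. Let $\nabla$ be the Levi-Civita connection of the unit sphere, let $J=n\times{}$, and let $e_1$, $e_2=Je_1$ be an orthonormal frame. For the sphaleron and an $\R^3$-valued field $v$ tangent to the sphere,
\begin{equation}\label{background}
D_in=Ke_i,\qquad D_iv=\nabla_iv-Kv_in,\qquad F_{ri}=K'Je_i,\qquad F_{12}=-fg\,n,
\end{equation}
while $D_i\Phi=\frac12f(Je_i)\Phi$. We write a perturbation as
\begin{equation}\label{components}
\begin{gathered}
\alpha_r=an+J\sigma,\qquad\alpha_i=(J\beta)_i\,n+J(p+sJ+t)e_i,\\
\varphi=\big(u+\tfrac12\Theta\big)\Phi,\qquad\Theta=\chi n+J\eta .
\end{gathered}
\end{equation}
Here $a,p,s,u,\chi$ are scalars, $\sigma,\beta,\eta$ are tangent vector fields, and $t$ is a symmetric traceless tensor. The product form of $\varphi$ is the counterpart of the splitting in \cite{CPS,LM}.

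Let $Y$ be a real spherical harmonic of degree $\ell$ with $\|Y\|_{L^2(S^2)}=1$, and put
\[
L:=\ell(\ell+1),\qquad M:=L-2 .
\]
The traceless Hessian $\nabla_0^2Y$ satisfies $\|\nabla_0^2Y\|^2=LM/2$ and $\dv\nabla_0^2Y=-\frac M2\nabla Y$. We use the harmonics of Regge and Wheeler \cite{RW}.
\begin{itemize}
\item In a \textit{polar mode}, $u,p$ are multiples of $Y$, the fields $\beta,\sigma,\eta$ are multiples of $\nabla Y$, the tensor $t$ is a multiple of $\nabla_0^2Y$, and $a=s=\chi=0$.
\item In an \textit{axial mode}, $a,s,\chi$ are multiples of $Y$, the fields $\beta,\sigma,\eta$ are multiples of $J\nabla Y$, the tensor $t$ is a multiple of $J\nabla_0^2Y$, and $u=p=0$.
\end{itemize}
The coefficients are functions of $r$ and are denoted by the same letters. There is no tensor coefficient if $\ell\le1$, and there are no vector coefficients if $\ell=0$. The space $\X$ consists of the axial modes with $\ell=0$.

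The form $\HH$ and the $L^2$ and $H^1$ norms are invariant under simultaneous rotations of $x$ and of the imaginary quaternions, and under $\psi(x)\mapsto-\psi(-x)$. Polar and axial modes of the same degree have opposite parities. By Schur's lemma, the expansion in modes, with $Y$ running over an orthonormal basis, is orthogonal for all three forms.

\begin{lemma}\label{lem-split}
Let $\psi\in H^1$ have compact support in $\R^3\setminus\{0\}$. If $\psi$ is a polar mode and $P:=p-\frac L2\eta$, then
\begin{align}
\HH=\int_0^\infty\Big\{&L(\beta'+K\sigma)^2+2\big(p'+\tfrac L2\sigma\big)^2+\tfrac{LM}2(t'-\sigma)^2-2LK'\beta\sigma\notag\\
&+r^{-2}\Big[(2Kp-L\beta)^2+L\big(p+\tfrac M2t-K\beta\big)^2-fg\big(2p^2-\tfrac{LM}2t^2\big)\Big]\notag\\
&+\theta^2\big[4u'^2+4\mu^2h^2u^2+L(\sigma+\eta')^2\big]\notag\\
&+h^2\Big[4Lu^2+8fuP+2P^2+\tfrac{LM}2(t+\eta)^2+L(\beta+\eta)^2-Lf\eta^2\Big]\Big\}dr.\label{polar}
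\end{align}
If $\psi$ is an axial mode, then
\begin{align}
\HH=\int_0^\infty\Big\{&L(\beta'+K\sigma+a)^2+2\big(s'+\tfrac L2\sigma+Ka\big)^2+\tfrac{LM}2(t'-\sigma)^2-2K'(L\beta\sigma+2as)\notag\\
&+r^{-2}\Big[L\big(s+\tfrac M2t-K\beta\big)^2-fg\big(2s^2-\tfrac{LM}2t^2\big)\Big]+\theta^2\big[(a+\chi')^2+L(\sigma+\eta')^2\big]\notag\\
&+h^2\Big[2s^2+L\beta^2+\tfrac{LM}2t^2+2s(2\chi-L\eta)+2L\beta(\eta-\chi)+LMt\eta\notag\\
&\qquad\quad+(M+2g)\chi^2-2Lg\chi\eta+L(M+g)\eta^2\Big]\Big\}dr.\label{axial}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $\psi$ is smooth. Let $\mathcal Y$ be the second variation of the curvature term in \eqref{E}. Its density is $\sum_{j<k}[\,|D_j\alpha_k-D_k\alpha_j|^2+2F_{jk}\cdot(\alpha_j\times\alpha_k)]$. Substituting \eqref{background} and \eqref{components}, we obtain
\begin{align*}
\mathcal Y(\alpha)=\iint\Big\{&|\beta'+K\sigma+J\nabla a|^2+|p'+(s'+Ka)J+t'-\nabla\sigma|^2-2K'(\beta\cdot\sigma+2as)\\
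&+r^{-2}\big[(\dv\beta+2Kp)^2+|\nabla p+J\nabla s-\dv t-K\beta|^2-fg(2p^2+2s^2-|t|^2)\big]\Big\},
\end{align*}
where the integral is taken over $(0,\infty)\times S^2$ with the product measure.

Adding the gauge mode with $\Xi=\Theta$ replaces $\psi$ by $(\hat\alpha,u\Phi)$, where $\hat\alpha=\alpha+D\Theta$ has the components
\begin{equation}\label{hat}
\begin{gathered}
\hat a=a+\chi',\qquad\hat\sigma=\sigma+\eta',\qquad\hat\beta=\beta-J\nabla\chi-K\eta,\\
\hat p+\hat sJ+\hat t=p+(s-K\chi)J+t+\nabla\eta .
\end{gathered}
\end{equation}
The field equation for $A$ says that $(D^*F)_r=0$ and $(D^*F)_i=-h^2fJe_i$. Under the variation $D\Theta$ of $A$, the form $D^*F$ varies by $D^*F\times\Theta$. Therefore
\[
\mathcal Y(\hat\alpha)-\mathcal Y(\alpha)=\langle D^*F\times\Theta,\alpha+\hat\alpha\rangle_{L^2}
=\iint h^2f\big[2\chi(s+\hat s)+\eta\cdot(\beta+\hat\beta)\big].
\]

For the connection $A+\delta\hat\alpha$ and a Higgs field $\rho n$, the term $2|D\Phi|^2$ equals $2|d\rho|^2+\frac12\rho^2|fJ\,dn+\delta\hat\alpha|^2$. We take $\rho=h(1+\delta u)$ and integrate by parts using the equation for $h$. The second variation of the last two terms of \eqref{E} is then
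\[
\iint h^2\Big[r^2|\hat\alpha_r|^2+|\hat\alpha_1|^2+|\hat\alpha_2|^2+8fu\hat p+4r^2u'^2+4|\nabla u|^2+4\mu^2\theta^2u^2\Big].
\]
Adding the three contributions and inserting the harmonics gives \eqref{polar} and \eqref{axial}.
\end{proof}

By \eqref{hat}, the addition of a gauge mode with radial coefficients $\xi,\zeta$ acts as follows:
\begin{equation}\label{shift}
\begin{aligned}
&\text{polar:}&\delta(p,t,\beta,\sigma,\eta)&=(-\tfrac L2\xi,\ \xi,\ -K\xi,\ \xi',\ -\xi),\\
&\text{axial:}&\delta(s,t,\beta,\sigma,a,\eta,\chi)&=(-\tfrac L2\xi-K\zeta,\ \xi,\ -K\xi-\zeta,\ \xi',\ \zeta',\ -\xi,\ -\zeta).
\end{aligned}
\end{equation}
We will use \eqref{shift} to remove one or two coefficients, choosing them differently in each sector. This freedom is what allows us to deal with the change of sign of $K$.

\begin{remark}\label{rem-density}
In each sector we will bound $\HH$ from below by the integral of a non-negative quadratic expression in the gauge-fixed coefficients and their derivatives. The derivatives $a'$ and $\sigma'$ never occur, so this expression depends continuously on $\psi\in H^1$ in $L^1_{\rm loc}(0,\infty)$. Since $C_c^\infty(\R^3\setminus\{0\})$ is dense in $H^1$, the bound extends to all $H^1$ modes by Fatou's lemma. Hence we may integrate by parts freely.

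If all gauge-fixed coefficients of $\psi\in H^1$ vanish, then $u=0$ and $D\Theta=-\alpha$ away from the origin. Then $|d|\Theta||\le|\alpha|\in L^6$, so $\Theta$ is bounded near the origin. It follows that $\Theta\in H^2$, and $\psi$ is a mode {\rm(M1)}.
\end{remark}

\section{Classification of unstable and zero modes}\label{sec-modes}

We begin with the perturbations of the ansatz \eqref{ansatz} itself.

\begin{lemma}\label{lem-zero}
If $\psi\ne0$ is a polar mode with $\ell=0$, then $\HH(\psi)>0$.
\end{lemma}

\begin{proof}
Differentiating the equations for $(K(\lambda r),\lambda h(\lambda r))$ at $\lambda=1$, we find that $u_0=1+\epsilon$ and $p_0=-y$ satisfy
\[
-(\theta^2u_0')'+\mu^2\theta^2h^2u_0+h^2fp_0=\mu^2\theta^2,\qquad
-p_0''+\Big(h^2+\frac{3K^2-1}{r^2}\Big)p_0+2h^2fu_0=0 .
\]
With $u=u_0v_1$ and $p=p_0v_2$, formula \eqref{polar} becomes
\[
\HH=\int_0^\infty\big[4\theta^2u_0^2v_1'^2+2y^2v_2'^2+4\mu^2\theta^2u_0v_1^2+4h^2fu_0y(v_1-v_2)^2\big]dr.\qedhere
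\]
\end{proof}

The sectors with $\ell=1$ contain the symmetry modes, so there is no room for estimates and we need exact identities.

\begin{lemma}\label{lem-one}
If $\psi$ is a mode with $\ell=1$, then $\HH(\psi)\ge0$. Equality holds only if $\psi$ is, up to a gauge mode, a translation in the polar case and a rotation in the axial case.
\end{lemma}

\begin{proof}
\underline{\it Polar case.} We choose the gauge $p=0$. Then
\begin{align}
\tfrac12\HH=\int_0^\infty\Big\{&(\beta'+K\sigma)^2+\sigma^2-2K'\beta\sigma+\frac{2+K^2}{r^2}\beta^2+\theta^2\big[2u'^2+2\mu^2h^2u^2+(\sigma+\eta')^2\big]\notag\\
&+h^2\big[4u^2-4fu\eta+\beta^2+2\beta\eta+g\eta^2\big]\Big\}dr.\label{H1}
\end{align}
The translation with $Y=c\cdot n$ has the coefficients
\[
(u,\eta,p,\beta,\sigma)=(h'/h,\ f/r,\ K',\ -fg/r,\ -K'/r).
\]
After the shift \eqref{shift} with $\xi=K'$, they become $p=0$ and
\[
u_0=\frac\epsilon r,\qquad\eta_0=\frac{f+y}r,\qquad\beta_0=-\frac{fg-Ky}r,\qquad\sigma_0=h^2f+m,\quad\text{where }m:=\frac{y-Kfg}{r^2}.
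\]
By Lemma \ref{lem-bounds}(a), $u_0,\eta_0>0>\beta_0$. These functions solve the Euler--Lagrange equations of \eqref{H1}, as one can also check from \eqref{ODE}. With $\pi_0:=\beta_0'+K\sigma_0=(fg-Ky-y^2)/r^2$, they satisfy
\[
\sigma_0+\eta_0'=-f/r^2,\qquad K\pi_0-K'\beta_0=-m .
\]
Write $u=u_0v_1$, $\eta=\eta_0v_2$ and $\beta=\beta_0v_3$. We claim that
\begin{align}
\tfrac12\HH=\int_0^\infty\Big\{&2\theta^2u_0^2v_1'^2+\theta^2\Big(\sigma+\eta'+\frac f{r^2}v_2\Big)^2+(\beta'+K\sigma-\pi_0v_3)^2+(\sigma-h^2fv_2-mv_3)^2\notag\\
&+2h^2fu_0\eta_0(v_1-v_2)^2+h^2(fm-\beta_0\eta_0)(v_2-v_3)^2\Big\}dr.\label{SOS}
\end{align}
To see this, subtract the four squares in the first line from the integrand of \eqref{H1}. All terms containing $\sigma$ or $v_j'^2$ cancel. Derivatives remain only in the products $v_jv_j'$, which we integrate by parts. This leaves a quadratic form in $(v_1,v_2,v_3)$ whose off-diagonal part is
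\[
-4h^2fu_0\eta_0\,v_1v_2-2h^2(fm-\beta_0\eta_0)\,v_2v_3 .
\]
The translation annihilates the four squares and solves the Euler--Lagrange equations. Hence the matrix of the remaining form annihilates $(1,1,1)$. This determines its diagonal and proves \eqref{SOS}.

We have no sign for $m$, but Lemma \ref{lem-bounds}(a) gives
\[
r^2(fm-\beta_0\eta_0)=fg(y+fg)+y(fg-Ky)>0 .
\]
Hence $\HH\ge0$, and equality forces $v_1=v_2=v_3={\rm const}$ and $\sigma=\sigma_0v_1$.

\smallskip
\underline{\it Axial case.} We choose the gauge $\chi=\eta=0$ and put $x_\pm=s\pm\beta$, $\sigma_\pm=\sigma\pm a$. The integrand of \eqref{axial} becomes
\begin{multline*}
(x_+'+f\sigma_+)^2-2f'x_+\sigma_++\Big(h^2-\frac{Kg}{r^2}\Big)x_+^2\\
+(x_-'+g\sigma_-)^2-2g'x_-\sigma_-+\Big(h^2+\frac{Kf}{r^2}\Big)x_-^2+\theta^2(a^2+2\sigma^2).
\end{multline*}
We write $x_+=fv_+$ and $x_-=gv_-$, integrate by parts, and use $f''=-g''=h^2f-Kfg/r^2$. The result is
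\[
\HH=\int_0^\infty\big[f^2(v_+'+\sigma_+)^2+g^2(v_-'+\sigma_-)^2+2h^2g\,v_-^2+\theta^2(a^2+2\sigma^2)\big]dr .
\]
This vanishes only if $a=\sigma=v_-=0$ and $v_+$ is constant. The custodial rotation $(0,\Phi c)$ with $Y=c\cdot n$ has $\chi=\eta=2$, which corresponds to $v_+=-4$ in the present gauge.
\end{proof}

\begin{lemma}\label{lem-high}
If $\psi$ is a mode with $\ell\ge2$, then $\HH(\psi)\ge0$, with equality only for gauge modes.
\end{lemma}

\begin{proof}
Here $L=6$ or $L\ge12$. Call a radius \textit{exceptional} if $L<2f^2$. This happens only if $L=6$ and $f^2>3$. In that case $g<0.27$, and $\theta^2<g(2+g)<1$ by Lemma \ref{lem-bounds}(d).

\smallskip
\underline{\it Axial case.} We choose the gauge $\beta=t=0$ and discard from \eqref{axial} the squares containing $s'$, $\chi'$ and $\eta'$. What remains is $\mathcal A+h^2\mathcal B$, where
\begin{align*}
\mathcal A&=L(K\sigma+a)^2+\tfrac{LM}2\sigma^2+4y\,as/r+(M+2K^2)s^2/r^2,\\
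\mathcal B&=2s^2+2s(2\chi-L\eta)+(M+2g)\chi^2-2Lg\chi\eta+L(M+g)\eta^2 .
\end{align*}
For $s=0$, both forms are positive definite; the determinant of the second is $LM(M+3g-g^2)$. Minimizing for fixed $s$ gives
\[
\min_{a,\sigma}\mathcal A=(M+2K^2)\Big(1-\frac{4y^2}{LM}\Big)\frac{s^2}{r^2}\ge\frac{s^2}{r^2},\qquad
\min_{\chi,\eta}\mathcal B=\frac{L-2f^2}{M+3g-g^2}\,s^2,
\]
where we used $y<2.1$. The second minimum is negative only at exceptional radii, and there $h^2\mathcal B\ge-s^2/(2r^2)$. Thus $\mathcal A+h^2\mathcal B$ is positive definite at every radius.

\smallskip
\underline{\it Polar case.} We choose the gauge $t=0$ and use the identity
\[
(\beta'+K\sigma)^2=\Big(\beta'+K\sigma-\frac\beta{2r}\Big)^2+\Big(\frac{\beta^2}{2r}\Big)'+\frac{K\sigma\beta}r+\frac{\beta^2}{4r^2}.
\]
Let $z=y+K/2$. By Lemma \ref{lem-bounds}(b), $-\frac12<z<1.8$, so $z^2<\frac72$. We discard the squares containing derivatives and complete the squares in $\sigma$ and $u$. This yields
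\[
\HH\ge\int_0^\infty\Big[\frac{\mathcal C+\theta^2\mathcal D}{r^2}+\frac{LM}2\Big(\sigma+\frac{2z\beta}{Mr}\Big)^2+Lh^2\Big(\frac M2-f\Big)\eta^2+4\mu^2\theta^2h^2u^2\Big]dr,
\]
where
\begin{align*}
\mathcal C&=(M+6K^2)p^2-6LKp\beta+L\Big(L+K^2+\frac14-\frac{2z^2}M\Big)\beta^2,\\
\mathcal D&=\Big(2-\frac{4f^2}L\Big)P^2+L(\beta+\eta)^2 .
\end{align*}
Since $M/2\ge2>f$, it suffices to show that $\mathcal C+\theta^2\mathcal D>0$ whenever $(p,\beta)\ne0$.

The determinant of $\mathcal C$, divided by $L$, is at least
\begin{align*}
(M+6K^2)\big(L+K^2-\tfrac32\big)-9LK^2&=L\big(L-\tfrac72-2K^2\big)+6K^4-11K^2+3\\
&\ge6K^4-23K^2+18\ge1 .
\end{align*}
This settles the radii that are not exceptional, because $\mathcal D\ge0$ there.

At an exceptional radius, $P=(p+3\beta)-3(\beta+\eta)$. We minimize over $\beta+\eta$ and use $f^2-3\le1-3g$ to obtain
\[
\theta^2\mathcal D\ge-\frac{2\theta^2(f^2-3)}{3g(4-g)}(p+3\beta)^2\ge-\frac{2(2+g)(1-3g)}{3(4-g)}(p+3\beta)^2\ge-\frac13(p+3\beta)^2 .
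\]
Moreover, $0<z<\frac12+\frac32g$ by Lemma \ref{lem-bounds}(a), so $3z^2<\frac52$. Therefore
\[
\mathcal C+\theta^2\mathcal D\ge\big(\tfrac{11}3+6K^2\big)p^2-2(18K+1)p\beta+(32+6K^2)\beta^2 .
\]
The determinant of this form is $\frac{349}3-36K-110K^2+36K^4$, which is at least $\frac{19}3$ for $0\le K\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-nonradial}]
The expansion in modes converges in $H^1$ and is orthogonal for $\HH$. Every mode other than those in $\X$ is covered by Lemma \ref{lem-zero}, \ref{lem-one} or \ref{lem-high}, so $\HH\ge0$ on $\X^\perp$. If $\HH(\psi)=0$, then $\HH$ vanishes on each mode of $\psi$. After a translation and a rotation are subtracted, all gauge-fixed coefficients vanish. The remainder is a gauge mode by Remark \ref{rem-density}.
\end{proof}

We turn to $\X$. In the gauge $\chi=0$, formula \eqref{axial} reads
\begin{equation}\label{H0}
\tfrac12\HH=\int_0^\infty\Big[(s'+Ka)^2-2K'as+\Big(h^2-\frac{fg}{r^2}\Big)s^2+\frac12\theta^2a^2\Big]dr .
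\end{equation}
This form has a negative direction, so it cannot be factored by a positive function. We use instead a factorization with exactly one pole.

\begin{lemma}\label{lem-X}
Let $\mu\le2$. There is $r_1>0$ such that $\HH(\psi)\ge0$ for every $\psi\in\X$ that satisfies $s(r_1)=0$ in the gauge $\chi=0$. Equality holds only for gauge modes.
\end{lemma}

\begin{proof}
Let $w=\tanh(\mu r/2)$, and define
\[
\phi:=1-\frac{rw'}w,\qquad\nu:=\frac{\epsilon+\phi}2,\qquad T:=\frac{\theta^2}y,\qquad B:=\frac{fg}y,\qquad X:=\frac{T\nu-K}y .
\]
Then $0<\phi<1$ and $0<\nu<1$. We claim that
\begin{equation}\label{Riccati}
\mathcal R:=\dot X+X-1+(\theta^2-fg)X^2-\frac{2(K+yX)^2}{\theta^2}>0 .
\end{equation}
By \eqref{dyn}, $\dot y/y=1+KB-Tf$ and $\dot T/T=1+2\epsilon+Tf-KB$. Hence
\[
\dot X+X-1=\frac{\dot T\nu+T\dot\nu}y+(Tf-KB)X,\qquad(\theta^2-fg)X=(T-B)(T\nu-K),
\]
and consequently
\[
\frac yT\,\mathcal R=\big[\dot\nu+(1+2\epsilon)\nu-2\nu^2-K\big]+T\nu\big[2+(T-B)\nu\big].
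\]
The second bracket is positive, since $B-T<2$ by Lemma \ref{lem-bounds}(c). For the first, we use \eqref{dyn} and $\dot\phi+\phi-\phi^2=-r^2w''/w=\frac{\mu^2}2r^2(1-w^2)$. It equals
\[
\tfrac12\big(\dot\epsilon+\epsilon+\epsilon^2-2K\big)+\tfrac12\big(\dot\phi+\phi-\phi^2\big)=\frac{g^2}4+\frac{\mu^2r^2}4(h^2-w^2),
\]
which is positive by Theorem \ref{th-profile}. This proves \eqref{Riccati}.

Near the origin $T\to0$, so $X<0$. Where $K\le0$, we have $X>0$. At any zero of $X$, inequality \eqref{Riccati} gives $\dot X>1$. Thus $X$ has exactly one zero $r_1$, and it is simple.

Put $W=1/(rX)$. For $r\ne r_1$, the integrand of \eqref{H0} equals
\[
(Ws^2)'+(s'+Ka-Ws)^2+\frac{\theta^2}2\Big(a+\frac{2(KW-K')}{\theta^2}s\Big)^2+\mathcal RW^2s^2 .
\]
If $s\in C_c^\infty(0,\infty)$ vanishes at $r_1$, then $Ws^2$ is smooth and the first term integrates to zero. The condition $s(r_1)=0$ defines a closed hyperplane of $\X$, in which smooth modes with compact support away from the origin are dense. We conclude by Remark \ref{rem-density}.
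\end{proof}

\begin{proof}[Proof of Theorem \ref{th-index}]
Let $r_0$ be the zero of $K$, and let $v$ be a smooth function on $[0,r_0]$ that vanishes near $0$ and is constant near $r_0$. Take $s=Kv$ and $a=-v'$ on $(0,r_0)$, and extend both by zero. This defines an element of $\X$. By \eqref{H0} and \eqref{ODE},
\begin{equation}\label{negative}
\HH=\int_0^{r_0}h^2\big(r^2v'^2-2Kv^2\big)dr .
\end{equation}
If $v=1$ for $r\ge\delta$ and $|v'|\le2/\delta$, then \eqref{negative} is negative for small $\delta$. Call the resulting perturbation $\psi_-$.

\smallskip
\underline{\it Case $\mu\le2$.} By Theorem \ref{th-nonradial} and Lemma \ref{lem-X}, the form $\HH$ is non-negative on a hyperplane of $H^1$. Hence the Morse index is one.

Let $\psi\in\X$ belong to the kernel of $\HH$. Since $\psi_-$ does not lie in the hyperplane of Lemma \ref{lem-X}, some combination $\psi+c\psi_-$ does. Then $0\le\HH(\psi+c\psi_-)=c^2\HH(\psi_-)$, so $c=0$ and $\psi$ is a gauge mode. Together with Theorem \ref{th-nonradial}, this determines the kernel. The modes (M2) and (M3) are independent modulo (M1), because they lie in different sectors and have nonzero gauge-fixed coefficients.

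\smallskip
\underline{\it Case $\mu\to\infty$.} Testing $I$ with $h\equiv1$ and a fixed $K$ shows that $\min I\le C$ for all $\mu$. The bound on $\int K'^2$ gives $K\ge\frac12$ on an interval $(0,\delta_0)$ independent of $\mu$. Since $h$ is increasing, $\mu^2r^3(1-h(r)^2)^2\le6C$, so $h\to1$ locally uniformly on $(0,\infty)$.

The best constant in Hardy's inequality $\int r^2v'^2\ge c\int v^2$ is $\frac14$. Hence $\int(r^2v'^2-v^2)<0$ for some $v\in C_c^\infty(0,\delta_0)$, and the same holds for its dilates. Choose any finite number of dilates with disjoint supports in $(0,\delta_0)$. For large $\mu$, the form \eqref{negative} is negative definite on their span.
\end{proof}

\section{Minimizers of the energy in $\mathcal E_s$}\label{sec-odd}

We bound the energy of an odd configuration from below by an average of values of $I$, one for each great circle. Averaging over closed geodesics was used by Croke \cite{Croke} for the energy of maps. Convexity in the density $|\Phi|^2$ enters as in \cite{CPS}.

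Let $(A,\Phi)\in\mathcal E_s$. Parallel transport along the rays from the origin defines a smooth even gauge transformation, so we may assume that $A_r=0$. Let $\Sigma$ be the unit tangent bundle of $S^2$, and let $\av$ denote the average over $\Sigma$. For $(n,e)\in\Sigma$, put $\gamma(\tau)=n\cos\tau+e\sin\tau$, and let $\langle\cdot\rangle$ denote the mean over $\tau\in[0,\pi]$. The average $\av$ is invariant under the geodesic flow, so $\av\langle\cdot\rangle=\av$.

Let $\Pi(\tau)\in SU(2)$ be the parallel transport along $r\gamma$ from $0$ to $\tau$, and write
\[
U:=\Pi(\pi)=\exp\Big(\frac\pi2(1-k)N\Big),\qquad k\in[-1,1],\quad N\in S^2 .
\]
The function $k(r,n,e)$ is locally Lipschitz and tends to $1$ as $r\to0$. The axis $N$ is determined where $|k|<1$. Since $A$ is odd, the transport equation has $\pi$-periodic coefficients. Hence
\begin{equation}\label{Floquet}
\Pi(\tau+\pi)=\Pi(\tau)U,\qquad U(n,-e)=U(n,e)^{-1}.
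\end{equation}
Moving the base point along $\gamma$ conjugates $U$ by $\Pi$. In particular, $k$ is constant along the geodesic flow.

\begin{lemma}\label{lem-holonomy}
For every $r>0$, we have $\av|F_{12}|^2\ge\av(1-k^2)^2$.
\end{lemma}

\begin{proof}
Let $V$ be the derivative with respect to the angle of $e$ at fixed $n$. Put $\Psi=(1-k^2)N$, with $\Psi=0$ where $|k|=1$. This is a Lipschitz function of $U$, and it is odd in $e$ by \eqref{Floquet}. Wirtinger's inequality on the fibres of $\Sigma$ gives
\[
\av(1-k^2)^2=\av|\Psi|^2\le\av|V\Psi|^2 .
\]
Since $V\Psi=0$ almost everywhere on $\{|k|=1\}$, it suffices to prove $\langle|V\Psi|^2\rangle\le\langle|F_{12}|^2\rangle$ along each great circle with $|k|<1$.

Let $\tilde F(\tau)=\Pi^{-1}F_{12}\Pi$ along this circle. The antipodal map reverses orientation, so $\tilde F(\tau+\pi)=-U^{-1}\tilde F(\tau)U$. Hence the component $\tilde F^\parallel$ along $N$ has odd integer frequencies, and the orthogonal component $\tilde F^\perp$ has frequencies in $k+2\mathbb Z$.

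Rotating the half circle that starts at $\gamma(\tau_0)$ about its endpoints produces a normal variation of size $\sin(\tau-\tau_0)$. By the variation formula for parallel transport, the value of $U^{-1}VU$ at $\tau_0$, expressed in the frame $\Pi$, is
\[
\pm\frac12\int_0^\pi\tilde F(\tau_0+\tau)\sin\tau\,d\tau .
\]
On the other hand, the parallel and orthogonal components of $U^{-1}VU$ have lengths $\frac\pi2|Vk|$ and $\cos(\frac{\pi k}2)|VN|$. On the frequency $\omega$, the integral operator above has a multiplier of modulus
\[
\frac12\Big|\int_0^\pi e^{i\omega\tau}\sin\tau\,d\tau\Big|=\frac{|\cos(\pi\omega/2)|}{|1-\omega^2|}.
\]
This is at most $\pi/4$ for odd integers $\omega$, and at most $\cos(\frac{\pi k}2)/(1-k^2)$ for $\omega\in k+2\mathbb Z$. By Parseval's identity,
\[
\langle|V\Psi|^2\rangle=4k^2\langle|Vk|^2\rangle+(1-k^2)^2\langle|VN|^2\rangle\le k^2\langle|\tilde F^\parallel|^2\rangle+\langle|\tilde F^\perp|^2\rangle\le\langle|F_{12}|^2\rangle.\qedhere
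\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-odd}]
Let the index $\tau$ denote the component along the unit tangent of $\gamma$. Then
\[
\frac E{4\pi}=\int_0^\infty\av\Big[|F_{r\tau}|^2+\frac{|F_{12}|^2}{2r^2}+2r^2|\partial_r\Phi|^2+4|D_\tau\Phi|^2+\frac{\mu^2}2r^2(1-|\Phi|^2)^2\Big]dr .
\]
For each great circle, put $\rho(r)=\langle|\Phi|^2\rangle^{1/2}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{o1}
\rho'^2\le\langle|\partial_r\Phi|^2\rangle,\qquad(1-\rho^2)^2\le\langle(1-|\Phi|^2)^2\rangle .
\end{equation}
The number $\frac\pi2(1-k)$ is the distance from $1$ to $U$ in $S^3$, and $|\partial_rU|\le\frac\pi2\langle|F_{r\tau}|\rangle$. The field $\tilde\Phi=\Pi^{-1}\Phi$ satisfies $\tilde\Phi(\tau+\pi)=-U^{-1}\tilde\Phi(\tau)$, so its frequencies lie in $\frac12(1+k)+2\mathbb Z$. These two observations give
\begin{equation}\label{o2}
k'^2\le\langle|F_{r\tau}|^2\rangle,\qquad(1+k)^2\rho^2\le4\langle|D_\tau\Phi|^2\rangle .
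\end{equation}
Since $(k,\rho)\in\mathcal P$, inequalities \eqref{o1}, \eqref{o2} and Lemma \ref{lem-holonomy} yield
\[
E(A,\Phi)\ge4\pi\av I(k,\rho)\ge4\pi I(K,h).
\]

Assume that equality holds. By Theorem \ref{th-profile} and continuity, $(k,\rho)=(K,h)$ for every great circle, and \eqref{o1} and \eqref{o2} are equalities. From \eqref{o1} we get $\Phi=hq$, where $|q|=1$ and $\partial_rq=0$. In the gauge in which the Higgs field is the real function $h$, the connection is $\Lambda=2\bar q\,Dq$, and $\Lambda_r=0$.

The second equality in \eqref{o2} gives $D_\tau^2q=-\frac14f^2q$. As $|q|=1$, it follows that $|D_\tau q|=f/2$ and
\[
\partial_\tau\Lambda_\tau=2|D_\tau q|^2+2\bar q\,D_\tau^2q=0 .
\]
Thus the three components of $\Lambda$ are Killing forms on $S^2$, and $|\Lambda(e)|=f$ for every unit tangent vector $e$. Hence $\Lambda=f\,R(r)(n\times dn)$ with $R(r)\in O(3)$. The first equality in \eqref{o2} now forces $R'=0$.

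The curvature of $\Lambda$ satisfies $|F_{12}|=|2f+f^2\det R|$, and this tends to zero as $r\to0$. Hence $\det R=-1$. The sphaleron corresponds to $R=-{\rm Id}$, and its custodial rotations give all such matrices. Therefore $(A,\Phi)$ is gauge equivalent to one of them on $\R^3\setminus\{0\}$. The gauge transformation relates two smooth connections, so it has a bounded gradient near the origin and extends smoothly across it.
\end{proof}

\begin{remark}
The lower bound also applies to a Higgs field in the adjoint representation. Its frequencies along a great circle are odd integers or lie in $k+2\mathbb Z$, so the second inequality in \eqref{o2} becomes $k^2\rho^2\le\langle|D_\tau\Phi|^2\rangle$. This produces the radial energy of the 't~Hooft--Polyakov monopole in place of $I$. Consequently, for every positive Higgs coupling, the minimizing spherically symmetric monopole has the least energy among all smooth odd configurations.
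\end{remark}

\begin{remark}
Theorems \ref{th-index} and \ref{th-odd} do not show that every path between neighbouring vacua must reach the energy of the sphaleron. This global question remains open, as does a rigorous determination of the value of $\mu$ at which the second negative direction appears.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKY} T. Akiba, H. Kikuchi, and T. Yanagida, \textit{Free energy of the sphaleron in the Weinberg--Salam model}, Phys. Rev. D {\bf 40} (1989), 588.

\bibitem{AM} P. Arnold and L. McLerran, \textit{Sphalerons, small fluctuations, and baryon-number violation in electroweak theory}, Phys. Rev. D {\bf 36} (1987), 581.

\bibitem{AJ} M. Axenides and A. Johansen, \textit{On the sphaleron of the electroweak theory}, Mod. Phys. Lett. A {\bf 9} (1994), 1033.

\bibitem{BJ} J. Baacke and S. Junker, \textit{Quantum fluctuations around the electroweak sphaleron}, Phys. Rev. D {\bf 49} (1994), 2055.

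\bibitem{Burz} J. Burzlaff, \textit{A classical lump in $SU(2)$ gauge theory with a Higgs doublet}, Nuclear Phys. B {\bf 233} (1984), 262.

\bibitem{CLMW} L. Carson, X. Li, L. McLerran, and R.-T. Wang, \textit{Exact computation of the small-fluctuation determinant around a sphaleron}, Phys. Rev. D {\bf 42} (1990), 2127.

\bibitem{CPS} A. Contreras, D. E. Pelinovsky, and V. Slastikov, \textit{Domain walls in the coupled Gross--Pitaevskii equations with the harmonic potential}, arXiv:2110.00422.

\bibitem{Croke} C. B. Croke, \textit{Lower bounds on the energy of maps}, Duke Math. J. {\bf 55} (1987), 901.

\bibitem{DHN} R. F. Dashen, B. Hasslacher, and A. Neveu, \textit{Nonperturbative methods and extended-hadron models in field theory. III}, Phys. Rev. D {\bf 10} (1974), 4138.

\bibitem{GS} S. Gustafson and I. M. Sigal, \textit{The stability of magnetic vortices}, Comm. Math. Phys. {\bf 212} (2000), 257.

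\bibitem{INSZ} R. Ignat, L. Nguyen, V. Slastikov, and A. Zarnescu, \textit{Stability of the melting hedgehog in the Landau--de Gennes theory of nematic liquid crystals}, Arch. Ration. Mech. Anal. {\bf 215} (2015), 633.

\bibitem{KM} F. R. Klinkhamer and N. S. Manton, \textit{A saddle-point solution in the Weinberg--Salam theory}, Phys. Rev. D {\bf 30} (1984), 2212.

\bibitem{KB} J. Kunz and Y. Brihaye, \textit{New sphalerons in the Weinberg--Salam theory}, Phys. Lett. B {\bf 216} (1989), 353.

\bibitem{LM} L. Lassoued and P. Mironescu, \textit{Ginzburg--Landau type energy with discontinuous constraint}, J. Anal. Math. {\bf 77} (1999), 1.

\bibitem{Manton} N. S. Manton, \textit{Topology in the Weinberg--Salam theory}, Phys. Rev. D {\bf 28} (1983), 2019.

\bibitem{Mur} K. Murakami, \textit{Uniqueness of axisymmetric vortices in the magnetic Ginzburg--Landau equations}, arXiv:2611.11360.

\bibitem{RW} T. Regge and J. A. Wheeler, \textit{Stability of a Schwarzschild singularity}, Phys. Rev. {\bf 108} (1957), 1063.

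\bibitem{Wu} Y. Wu, \textit{Electroweak baryogenesis: advances in sphaleron rate calculations and implications of thermal phase transitions}, arXiv:2607.24026.

\bibitem{Yaffe} L. G. Yaffe, \textit{Static solutions of $SU(2)$-Higgs theory}, Phys. Rev. D {\bf 40} (1989), 3463.

\end{thebibliography}

\end{document}
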